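\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DR}{\mathfrak{D}^b(R\textrm{-mod})}
\newcommand{\DS}{\mathfrak{D}^b(\textrm{mod-}S)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\gc}{\mathrm{G}_C}
\newcommand{\gdim}{\mathrm{G}_C\textrm{-}\mathrm{dim}_R\,}
\newcommand{\RC}{\mathcal{R}_R(C)}

\begin{document}

\title{A short proof of the trunk module formula\\ for $\gc$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Araya, Takahashi and Yoshino computes the $\gc$-dimension of a bounded complex over a non-commutative noetherian ring from a single module, called its trunk module.
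We prove it directly from the definitions, by truncating a projective resolution once.
The description of $\gc$-dimension by resolutions then follows from the theorem, for modules and complexes alike.
\end{abstract}

\section{Introduction}

Araya, Takahashi and Yoshino \cite{ATY} attached to a semi-dualizing $(R,S)$-bimodule $C$ an invariant of bounded complexes over $R$, the $\gc$-dimension, whose commutative version had been studied by Christensen \cite{Chr2}.
Their main theorem on this invariant \cite[Theorem 3.12]{ATY} is the formula
\[
\gdim M=\gdim T-i(M),
\]
where $T$ is the trunk module of the complex $M$, and $i(M)$ is the lowest degree in which $M$ has cohomology.
This note gives a simpler proof of the formula under the same hypotheses.

The original proof is an induction on the amplitude of $M$.
It removes the terms of a projective resolution one at a time, and follows the infimum, the amplitude and the dimension through each step.
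Another route is through the cokernel criteria for resolution dimensions \cite{Chr1,CFH,Mif}, but then one has to develop resolutions by $C$-reflexive modules and compare their length with the $\gc$-dimension.
We need neither the induction nor these resolutions.
Cutting a projective resolution at degree $i=i(M)$ gives a morphism $M\to T[-i]$.
The map it induces on $\Ext^n_R(-,C)$ is bijective for $n>-i$ and surjective for $n=-i$, and biduality shows that the other degrees do not matter.

In \S2 we recall the definitions and prove the formula (Theorem \ref{main}).
Only the basic formalism of derived categories is assumed.

In \S3 we apply the formula to $M\oplus R[n]$, and find that the $\gc$-dimension is the length of a shortest resolution by $C$-reflexive modules (Corollaries \ref{res} and \ref{mod}).
Hence the formula holds with either of the two definitions of $\gdim T$ given in \cite{ATY}.
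The ideas taken from earlier work are identified in Remarks \ref{credit1} and \ref{credit2}.

\section{$\gc$-dimensions and trunk modules}

{\em In all that follows, $R$ is a left noetherian ring, $S$ is a right noetherian ring, and $C$ is a semi-dualizing $(R,S)$-bimodule. The word ``module'' refers to a finitely generated left $R$-module or right $S$-module.}

\medskip

The hypothesis on $C$ means that it is finitely generated on each side, that the homothety maps $R\to\Hom_S(C,C)$ and $S\to\Hom_R(C,C)$ are bijective, and that $\Ext^n_S(C,C)=0=\Ext^n_R(C,C)$ for $n>0$.

Complexes are graded cohomologically.
We write $s(X)$ and $i(X)$ for the supremum and the infimum of $\{\,n\mid \h^n(X)\ne0\,\}$, and call $X$ \emph{finite} if it has only finitely many non-zero terms.
The derived categories of complexes with bounded, finitely generated cohomology are denoted by $\DR$ and $\DS$.
A \emph{projective resolution} of such a complex $X$ is a quasi-isomorphism $P\to X$ from a bounded above complex of projective modules; there is always one with $P^n=0$ for $n>s(X)$.
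The complexes $\tau^{\le n}P$ and $\tau^{\ge n}P$ are obtained from $P$ by keeping the terms in the indicated degrees and replacing the others by zero.

We write $(-)^\dagger$ for both $\RHom_R(-,C)$ and $\RHom_S(-,C)$, regarded as functors between the full derived categories, and put $\Ext^n_R(X,C)=\h^n(X^\dagger)$.
Evaluation defines a morphism of triangle functors $\delta_X\colon X\to X^{\dagger\dagger}$.

\begin{defn}[{\cite[Definitions 3.5 and 3.8]{ATY}}]\label{dim}
Let $\RC$ be the full subcategory of those $M\in\DR$ for which $M^\dagger$ lies in $\DS$ and $\delta_M$ is an isomorphism.
Put $\gdim M=s(M^\dagger)$ if $M\in\RC$, and $\gdim M=+\infty$ otherwise.
\end{defn}

\begin{defn}\label{trunk}
Let $M\in\DR$ be non-zero, let $P$ be any projective resolution of $M$, and put $i=i(M)$.
The module $T=\Coker(P^{i-1}\to P^i)$ is called a \emph{trunk module} of $M$.
It is non-zero, since it contains $\h^i(M)$.
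\end{defn}

This is the description of trunk modules given in \cite[Remark 3.4]{ATY}; see also Remark \ref{same} below.
We need one standard fact.

\begin{lemma}\label{tri}
The subcategory $\RC$ of $\DR$ is triangulated, and contains every finite complex of projective modules.
\end{lemma}

\begin{proof}
Both conditions defining $\RC$ are stable under shifts and pass from two vertices of a triangle to the third: the first because $\DS$ is triangulated, and the second by the five lemma.
We have $R^\dagger=C$, and $\delta_R$ is the homothety $R\to\RHom_S(C,C)$, which is an isomorphism by hypothesis.
So $\RC$ contains $R$ and, by additivity, all projective modules.
Finally, a finite complex is an iterated extension of shifts of its terms.
\end{proof}

\begin{thm}\label{main}
Let $M\in\DR$ be non-zero, and let $T$ be a trunk module of $M$. Then
\[
\gdim M+i(M)=\gdim T\ge0 .
\]
\end{thm}

\begin{proof}
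Let $P$ be the resolution that defines $T$.
Shifting $M$ and $P$ changes neither $T$ nor the left-hand side, so we may assume $i(M)=0$.
Then $\tau^{\le0}P$ is a projective resolution of $T$.
It is the quotient of $P$ by the finite complex $F=\tau^{\ge1}P$, so there is a triangle
\[
F\to M\to T\to F[1].
\]
By Lemma \ref{tri}, either $M$ and $T$ both lie in $\RC$, or neither does.
In the second case both sides are $+\infty$, so assume the first.

Put $d=s(M^\dagger)$.
If $d$ were negative, then $M^\dagger$ would have a projective resolution $Q$ concentrated in negative degrees.
The complex $\Hom_S(Q,C)\cong M^{\dagger\dagger}\cong M$ would be concentrated in positive degrees, contrary to $\h^0(M)\ne0$.
Hence $d\ge0$.

The complex $\Hom_R(F,C)$ is zero in degrees $\ge0$.
Therefore the middle map of the exact sequence
\[
\Ext^{n-1}_R(F,C)\to\Ext^n_R(T,C)\to\Ext^n_R(M,C)\to\Ext^n_R(F,C)
\]
is bijective for $n>d$ and surjective for $n=d$.
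Thus $s(T^\dagger)=d$.
\end{proof}

\begin{rem}\label{same}
In \cite[Definition 3.3]{ATY} the trunk module is introduced by an iteration.
For completeness we check that every module so obtained is covered by Definition \ref{trunk}.
Up to a shift, one step replaces a complex $N$ with $s=s(N)>i(N)$ by $N'=\tau^{\le s-1}P$, where $P$ is a projective resolution of $N$ that is zero above degree $s$.
The cohomology below degree $s-1$ is unchanged and $\h^{s-1}(N)\subseteq\h^{s-1}(N')$, so $i(N')=i(N)$.
The iteration thus leads from $M$ to a shifted module $T[-i]$ with $i=i(M)$.

If $Q\to N'$ is a projective resolution that is zero above degree $s(N')$, then attaching $P^s$ along $Q^{s-1}\to P^{s-1}\to P^s$ gives, by the five lemma, a projective resolution of $N$ that is zero above degree $s$.
Going back through the steps, we extend a projective resolution of $T[-i]$ to one of $M$, with no change in degrees $\le i$.
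Its cokernel in degree $i$ is $T$.
\end{rem}

\begin{rem}\label{credit1}
The ingredients of the proof are known.
Lemma \ref{tri} is stated in \cite[Lemma 3.6(1)]{ATY}.
The use of biduality to obtain $d\ge0$ comes from \cite[Lemma 3.10]{ATY}, where an inequality of Foxby \cite[Lemma 2.1]{Fox} is quoted for it.
The truncation triangle and the resulting shift of $\Ext$ are standard devices; see \cite[\S2.3]{Chr1} and the proof of \cite[Proposition 3.7]{Mif}.
The saving lies in making a single cut at $i(M)$ and using surjectivity in the boundary degree.
This replaces Lemma 3.2, Lemma 3.6(2),(3) and Proposition 3.11 of \cite{ATY}, together with the induction that combines them.
\end{rem}

\section{$\gc$-dimensions and resolutions}

For a module, \cite{ATY} gives a second definition of the $\gc$-dimension, in terms of resolutions by the following modules.
We now deduce from Theorem \ref{main} that the two definitions agree.

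\begin{defn}
An $R$-module $X$ is \emph{$C$-reflexive} if the evaluation map $X\to\Hom_S(\Hom_R(X,C),C)$ is bijective and
\[
\Ext^n_R(X,C)=0=\Ext^n_S(\Hom_R(X,C),C)\quad\text{for } n>0 .
\]
\end{defn}

\begin{lemma}\label{zero}
An $R$-module $X$ is $C$-reflexive if and only if $\gdim X\le0$.
\end{lemma}

\begin{proof}
Each condition includes the vanishing of $\Ext^n_R(X,C)$ for $n>0$.
Granted this, $X^\dagger$ is the finitely generated $S$-module $\Hom_R(X,C)$, and the remaining requirements for $C$-reflexivity say exactly that $\delta_X$ is bijective on cohomology.
\end{proof}

\begin{cor}\label{res}
Let $P$ be a projective resolution of a non-zero $M\in\DR$.
For an integer $n$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\gdim M\le n$.
\item[$(2)$] $-n\le i(M)$, and $K=\Coker(P^{-n-1}\to P^{-n})$ is $C$-reflexive.
\item[$(3)$] $M$ is isomorphic in $\DR$ to a finite complex $X$ of $C$-reflexive modules with $X^j=0$ for $j<-n$.
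\end{itemize}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$:
The inequality in Theorem \ref{main} gives $-n\le i(M)$.
So $M\oplus R[n]$ has infimum $-n$, and its resolution $P\oplus R[n]$ yields the trunk module $K\oplus R$.
Since $\gdim(M\oplus R[n])\le n$, the theorem shows that $\gdim(K\oplus R)\le0$.
By Lemma \ref{zero} the module $K\oplus R$, and with it the summand $K$, is $C$-reflexive.

$(2)\Rightarrow(3)$:
Take $X=(0\to K\to P^{-n+1}\to P^{-n+2}\to\cdots)$.

$(3)\Rightarrow(1)$:
The complexes of $\gc$-dimension at most $n$ are closed under extensions, by Lemma \ref{tri} and the long exact sequence of $\Ext$.
By Lemma \ref{zero} they include $X^j[-j]$ for $j\ge-n$, and hence they include $X$.
\end{proof}

\begin{cor}\label{mod}
For a non-zero $R$-module $T$, the dimension $\gdim T$ is the infimum of the integers $n\ge0$ for which there is an exact sequence
\[
0\to X^{-n}\to\cdots\to X^0\to T\to0
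\]
with every $X^j$ a $C$-reflexive module.
In particular, Theorem \ref{main} remains true when $\gdim T$ is defined as this infimum, as in \cite[Definition 2.8]{ATY}.
\end{cor}

\begin{proof}
Apply Corollary \ref{res} to an ordinary projective resolution of $T$.
Condition (2) provides such a sequence, and any such sequence gives condition (3).
\end{proof}

\begin{rem}\label{credit2}
The statements of this section are not new.
Corollary \ref{mod} amounts to \cite[Theorem 2.11 and Lemma 3.7]{ATY}, which require a second induction there.
For commutative $R$ and $C=R$ it goes back to Foxby (see \cite[(2.7)]{Yas}), and Corollary \ref{res} is then part of \cite[Theorem 2.3.7]{Chr1}.
The equivalence of (2) and (3) is proved for Gorenstein projective modules in \cite[Theorem 3.1]{CFH}, and for any resolving subcategory in \cite[Lemma 3.2]{Mif}.
The last result also leads to the trunk module formula, but it rests on a comparison of resolutions by mapping cones.
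To apply it one must further show that the $C$-reflexive modules form a resolving subcategory, and that the associated resolution dimension is the one in Definition \ref{dim}.
None of these three steps enters the proof of Theorem \ref{main}.
\end{rem}

\begin{rem}
The second main result of \cite{ATY}, Theorem 4.4 there, says that $(-)^\dagger$ is a duality between $\RC$ and its counterpart $\mathcal{R}_S(C)\subseteq\DS$, even when $C$ is a semi-dualizing complex of bimodules.
It is independent of the trunk module formula, and we have nothing to add to the usual argument (cf.\ \cite[\S2]{AIL}), which runs as follows.
If $M\in\RC$, then $M^\dagger\in\DS$ and $M^{\dagger\dagger}\cong M\in\DR$, and the adjunction identity $(\delta_M)^\dagger\circ\delta_{M^\dagger}=\mathrm{id}$ shows that $\delta_{M^\dagger}$ is invertible.
So $M^\dagger\in\mathcal{R}_S(C)$.
The same holds with the two sides exchanged, and $\delta$ identifies both composites with the identity functors.
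\end{rem}

\end{document}
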